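\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\allones}{\mathbf{1}}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\sloppy
\title[The threshold bound for cycle codes]{A short proof of the decoding threshold bound for cycle codes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson and van Zwam proved that the maximum-likelihood decoding threshold for cycle codes of graphs at rate $R$ is at most $\tfrac{(1-\sqrt{R})^2}{2(1+R)}$, and is strictly smaller unless $\tfrac{2}{1-R}$ is an integer. We give a short, self-contained proof, in which one supermartingale replaces the analysis of fractional percolation on covering trees. We also recover their stronger bound in terms of non-backtracking spectral radii.
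\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a class of binary linear codes and let $R \in (0,1)$. Consider those $p \in [0,\half)$ for which, over a binary symmetric channel of bit-error rate $p$, the codes in $\cC$ of rate at least $R$ achieve arbitrarily small probabilities of a maximum-likelihood decoding error. The supremum of these $p$ is the \emph{maximum-likelihood decoding threshold} $\theta_{\cC}(R)$. We give a short proof of the following theorem of Nelson and van Zwam [\ref{nvz}], in which $\cG$ denotes the class of cycle codes of graphs.

\begin{theorem}\label{main}
Every $R \in (0,1)$ satisfies $\theta_{\cG}(R) \le \tfrac{(1-\sqrt{R})^2}{2(1+R)}$, and the inequality is strict unless $R = 1 - \tfrac{2}{d}$ for an integer $d$.
\end{theorem}

For regular graphs the bound is due to Decreusefond and Z\'emor [\ref{dz}]. As explained in [\ref{nvz}], constructions of Tillich and Z\'emor [\ref{tz}] and of Alon and Bachmat [\ref{ab}] attain it at the rates $1-\tfrac{2}{d}$. Only upper bounds concern us here.

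The proof in [\ref{nvz}], which builds on [\ref{dz}], takes place in the covering tree of the graph. Paths are cut into segments of slowly increasing length, a large deviation estimate is proved for each segment, and a second moment calculation finds a long path that is dense with errors. This is then transferred to a graph of large girth, where a circuit is extracted. The case of equality needs a separate Taylor estimate.

Our proof uses none of these steps. Give weight $-1$ to each corrupted edge and $+1$ to every other edge, so that decoding fails exactly when some circuit has nonpositive weight. We grow a tree in the graph itself, one edge at a time, keeping the weights of all paths from the root in a fixed interval. A one-step calculation shows that, with probability bounded away from zero, the tree runs into itself. The circuit that it closes has bounded weight, however long it is, and a slight increase in $p$ makes that weight nonpositive. The case of equality comes from Jensen's inequality. The same argument, with one more construction, gives the stronger bound of [\ref{nvz}] that we state as Theorem~\ref{technical}.

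\subsection*{Related Arguments}
The ingredients have earlier sources. From [\ref{nvz}] we keep the Perron eigenvector of the non-backtracking matrix, and the idea of starting where it is largest. The product inequality in Lemma~\ref{spectral} is due to Alon, Hoory and Linial [\ref{ahl}]; we include a proof. The damped sine in Section~\ref{treesection} is the standard eigenfunction for a walk killed outside an interval, familiar from branching Brownian motion (see [\ref{kesten}] and [\ref{hhk}]). Raising $p$ in a second round is the usual `sprinkling' method, which Nelson [\ref{nelson}] combined with covering trees to treat the simpler problem of finding a circuit inside a random edge set.

Exploration processes have also been used on nearby problems. Liu and Urbanke [\ref{lu}] use one to find circuits of negative log-likelihood in random low-density parity-check codes. Christoph, Morawski and Wigderson [\ref{cmw}] guide one by the Perron eigenvector of the adjacency matrix, in order to study percolation on finite graphs. What we add is a potential function, the product of the eigenvector and the damped sine, that handles the decoding problem directly in an arbitrary graph.

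\section{Preliminaries}

Graphs are finite. We write $N(v)$ for the set of neighbours of a vertex $v$ and $d(v)$ for its degree, and we identify paths and circuits with their edge sets. A subset of a finite set is \emph{$p$-random} if it contains each element independently with probability $p$.

\subsection{Cycle codes}
The \emph{cycle code} of a graph $G = (V,E)$ consists of the vectors in $\GF(2)^E$ whose supports are disjoint unions of circuits. Its \emph{rate}, which we also call the rate of $G$, is its dimension divided by $|E|$. A connected graph with $n$ vertices and $m$ edges has rate $1 - \tfrac{n}{m} + \tfrac{1}{m}$.

\subsection{Maximum-likelihood decoding}
For $X,F \subseteq E$, the \emph{weight} of $F$ with respect to $X$ is
\[\sigma_X(F) = |F \setminus X| - |F \cap X|.\]
A channel of bit-error rate $p \in (0,\half)$ corrupts a $p$-random set $X$ of positions, and the decoder looks for the codeword nearest to the received word. As in [\ref{nvz}], a tie counts as an error. The transmitted codeword is at distance $|X|$ from the received word, while a codeword differing from the transmitted one on $F$ is at distance $|X| + \sigma_X(F)$. Since such an $F$ is a disjoint union of circuits, the probability of a decoding error is
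\[f_p(G) = \prob\big(\sigma_X(C) \le 0 \text{ for some circuit $C$ of $G$}\big).\]

Call a graph \emph{reduced} if it is simple and connected, with minimum degree at least $2$. To bound $f_p$ away from zero on the graphs of rate at least $R > 0$, it suffices to do so on the reduced ones. Indeed, we may identify one vertex from each component and then repeatedly delete vertices of degree $1$; this preserves the circuits and does not lower the rate. If the resulting graph is not simple, then it has a circuit with at most two edges, and $f_p \ge p$.

For $\lambda \ge 1$, let $\tau(\lambda) = \half\big(1 - \sqrt{1 - \lambda^{-2}}\big)$. The function $\tau$ is continuous and strictly decreasing, and for $p \in (0,\half)$ we have
\begin{equation}\label{tau}
p > \tau(\lambda) \quad\Longleftrightarrow\quad 2\lambda\sqrt{p(1-p)} > 1.
\end{equation}

\section{Non-backtracking walks}

Let $G$ be a reduced graph. An \emph{arc} of $G$ is an ordered pair of adjacent vertices. The \emph{non-backtracking matrix} $B$ of $G$ acts on real functions $x$ on the arcs by
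\[(Bx)(u,v) = \sum_{y \in N(v) \setminus \{u\}} x(v,y).\]
Let $\lambda(G)$ be its spectral radius. The one external result that we need is the Perron--Frobenius theorem in its weak form: a nonnegative square matrix has a nonzero, nonnegative eigenvector whose eigenvalue is the spectral radius ([\ref{hj}], Theorem 8.3.1).

For each integer $d \ge 2$, let $R_d = 1 - \tfrac{2}{d}$. The function $R \mapsto \ln\tfrac{1+R}{1-R}$ has derivative $\tfrac{2}{1-R^2}$, so it is increasing and strictly convex on $[0,1)$; its value at $R_d$ is $\ln(d-1)$. Define $\Lambda\colon [0,1) \to [1,\infty)$ by letting $\ln \Lambda$ be the piecewise linear interpolation of this function at $R_2,R_3,\dotsc$. Then $\ln\Lambda$ is continuous, increasing and convex, and
\begin{equation}\label{chord}
\Lambda(R) \ge \tfrac{1+R}{1-R}, \quad \text{with equality only if $R \in \{R_2,R_3,\dotsc\}$.}
\end{equation}

\begin{lemma}\label{spectral}
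If $G$ is a reduced graph with $n$ vertices and $m$ edges, then $\lambda(G) \ge \Lambda(1 - \tfrac{n}{m})$.
\end{lemma}
\begin{proof}
Let $s > \lambda(G)$. The vector $x = \sum_{j \ge 0} s^{-j}B^j\allones$ is strictly positive and satisfies $Bx \le sx$. By the inequality of arithmetic and geometric means, each arc $(u,v)$ satisfies
\[s\,x(u,v) \ge (d(v)-1)\prod_{y \in N(v) \setminus \{u\}} x(v,y)^{1/(d(v)-1)}.\]
Multiply over all $2m$ arcs. Each $x(v,y)$ occurs on the right for $d(v)-1$ choices of $u$, so the entries of $x$ cancel, leaving $s^{2m} \ge \prod_v (d(v)-1)^{d(v)}$. Letting $s \to \lambda(G)$ and applying Jensen's inequality, we get
\[\ln\lambda(G) \ge \sum_v \tfrac{d(v)}{2m}\ln\Lambda(R_{d(v)}) \ge \ln\Lambda\Big(\sum_v \tfrac{d(v)}{2m}R_{d(v)}\Big) = \ln\Lambda(1 - \tfrac{n}{m}).\qedhere\]
\end{proof}

To state the stronger bound of [\ref{nvz}], let $\lambda_*(\mu)$ be the limit inferior, as $n \to \infty$, of the least value of $\lambda(G)$ over the reduced $n$-vertex graphs of average degree at least $\mu$. Lemma~\ref{spectral} gives $\lambda_*(\tfrac{2}{1-R}) \ge \Lambda(R)$.

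\begin{theorem}\label{technical}
Every $R \in (0,1)$ satisfies $\theta_{\cG}(R) \le \tau\big(\lambda_*(\tfrac{2}{1-R})\big)$.
\end{theorem}

\section{Growing trees}\label{treesection}

The next lemma is the core of the proof. It finds a circuit of bounded weight, with constants that do not depend on the graph.

\begin{lemma}\label{grow}
Let $\lambda_0 > 1$ and $\tau(\lambda_0) < p < \half$. There exist a positive integer $K$ and $\delta_0 > 0$ such that, if $G$ is a reduced graph with $\lambda(G) \ge \lambda_0$ and $X$ is a $p$-random subset of $E(G)$, then with probability at least $\delta_0$ some circuit $C$ of $G$ satisfies $\sigma_X(C) \le 2K$.
\end{lemma}
\begin{proof}
Let $q = 1-p$. By (\ref{tau}), we can choose an integer $K \ge 3$ and $\eta \in (0,1]$ so that $\gamma = 2\sqrt{pq}\cos(\pi/K)$ satisfies $\gamma\lambda_0 \ge 1+\eta$. For $j \in \{0,\dotsc,K\}$, let
\[g(j) = (p/q)^{j/2}\sin(\pi j/K).\]
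Then $0 \le g \le 1$, and $g$ vanishes exactly at $0$ and $K$. The addition formula for the sine gives
\begin{equation}\label{sine}
p\,g(j-1) + q\,g(j+1) = \gamma\, g(j) \qquad (0 < j < K).
\end{equation}
We show that $K$ and $\delta_0 = 1 - \exp(-\eta g(1))$ have the required property.

Let $\lambda = \lambda(G)$, and let $w$ be a nonnegative eigenvector of $B$ for $\lambda$. Choose a vertex $r$ maximizing $\sum_{y \in N(r)} w(r,y)$, and scale $w$ so that this maximum is $\eta$. Thus every arc $(u,v)$ satisfies
\begin{equation}\label{eigen}
\sum_{y \in N(v) \setminus \{u\}} w(v,y) = \lambda w(u,v) \le \eta.
\end{equation}

We grow a subtree $T$ of $G$ from the single vertex $r$, inspecting whether an edge is in $X$ only when it is added to $T$. The \emph{height} of a vertex $v$ of $T$ is $h(v) = 1 + \sigma_X(P_v)$, where $P_v$ is the path of $T$ from $r$ to $v$. The \emph{potential} of $T$ is
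\[W = \sum_{(u,v)} g(h(u))\,w(u,v),\]
where the sum is over the arcs $(u,v)$ with $u \in V(T)$ and $uv \notin E(T)$. Initially $W = \eta g(1)$. Fix an ordering of the arcs, and repeat the following step.
\begin{quote}
If $W = 0$, stop. Otherwise, take the first arc $(u,v)$ whose term in $W$ is positive. If $v \in V(T)$, stop; if not, add the vertex $v$ and the edge $uv$ to $T$.
\end{quote}
The chosen arc always has $0 < h(u) < K$, so all heights stay in $\{0,\dotsc,K\}$ and $W$ is well defined. The process stops within $|V(G)|$ steps.

\begin{claim}
If the process stops with $W > 0$, then $G$ has a circuit of weight at most $2K$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $(u,v)$ be the last arc chosen. Both $u$ and $v$ are in $T$, but the edge $uv$ is not, so it forms a circuit $C$ with edges of $T$. If $z$ is the last vertex common to $P_u$ and $P_v$, then
\[\sigma_X(C) \le (h(u) - h(z)) + (h(v) - h(z)) + 1 \le (K-1) + K + 1 = 2K.\qedhere\]
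\end{proof}

\begin{claim}
The successive values of $\exp(-W)$ form a supermartingale.
\end{claim}
\begin{proof}[Proof of claim:]
Condition on the history up to a step that adds an edge $uv$ and a new vertex $v$. This step removes the term $a = g(h(u))\,w(u,v)$ from $W$, and introduces the terms of the arcs $(v,y)$ with $y \ne u$; no other term changes. By (\ref{eigen}), the new terms have sum
\[Y = g(h(v))\,\lambda w(u,v), \qquad\text{where } 0 \le Y \le \eta.\]
The edge $uv$ has not been inspected before, so $h(v)$ is $h(u)-1$ with probability $p$ and $h(u)+1$ with probability $q$. Hence (\ref{sine}) gives $\ev(Y) = \gamma\lambda a \ge (1+\eta)a$. Since $\exp(-Y) \le 1 - Y + \half Y^2 \le 1 - (1 - \tfrac{\eta}{2})Y$, and $(1-\tfrac{\eta}{2})(1+\eta) \ge 1$, we have
\[\ev(\exp(-Y)) \le 1 - a \le \exp(-a).\]
The new potential is $W - a + Y$, so the claim follows.
\end{proof}

By the second claim, the final potential $W_{\mathrm{end}}$ satisfies
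\[\prob(W_{\mathrm{end}} = 0) \le \ev(\exp(-W_{\mathrm{end}})) \le \exp(-\eta g(1)) = 1 - \delta_0.\]
The first claim now gives the lemma.
\end{proof}

\section{Graphs}

A second round of errors turns the circuit of Lemma~\ref{grow} into a decoding error.

\begin{theorem}\label{graphs}
For all $\lambda_0 > 1$ and $\tau(\lambda_0) < p < \half$, there exists $\delta = \delta(\lambda_0,p) > 0$ such that every reduced graph $G$ with $\lambda(G) \ge \lambda_0$ satisfies $f_p(G) \ge \delta$.
\end{theorem}
\begin{proof}
Fix $p_0 \in (\tau(\lambda_0),p)$, and let $K$ and $\delta_0$ be given by Lemma~\ref{grow} for $\lambda_0$ and $p_0$. Define $p_1 > 0$ by $(1-p_0)(1-p_1) = 1-p$. Let $X_0$ and $X_1$ be independent subsets of $E(G)$ that are $p_0$-random and $p_1$-random respectively, so $X = X_0 \cup X_1$ is $p$-random.

With probability at least $\delta_0$, there is a circuit $C$ with $\sigma_{X_0}(C) \le 2K$. Given such an $X_0$, choose $C$, and choose $K$ edges of $C \setminus X_0$, or all of them if there are fewer than $K$. With probability at least $p_1^K$, the chosen edges all lie in $X_1$. In that case $\sigma_X(C) \le 0$, because either the weight of $C$ has fallen by at least $2K$, or $C \subseteq X$. Thus $f_p(G) \ge \delta_0 p_1^K$.
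\end{proof}

\section{The Threshold}

We can now prove Theorem~\ref{main}, which we restate with an explicit improvement at the rates where the inequality is strict.

\begin{theorem}
Every $R \in (0,1)$ satisfies
\[\theta_{\cG}(R) \le \tau(\Lambda(R)) \le \tfrac{(1-\sqrt{R})^2}{2(1+R)},\]
and the second inequality is strict unless $R = 1 - \tfrac{2}{d}$ for an integer $d$.
\end{theorem}
\begin{proof}
Since $\tau(\tfrac{1+R}{1-R}) = \half\big(1 - \tfrac{2\sqrt{R}}{1+R}\big) = \tfrac{(1-\sqrt{R})^2}{2(1+R)}$, the assertions about the second inequality follow from (\ref{chord}).

For the first, let $\tau(\Lambda(R)) < p < \half$. By continuity, there is some $R' \in (0,R)$ with $\tau(\Lambda(R')) < p$. Let $G$ be a reduced graph of rate at least $R$, with $n$ vertices and $m$ edges. If $\tfrac{1}{m} \le R - R'$, then $1 - \tfrac{n}{m} \ge R'$, so Lemma~\ref{spectral} gives $\lambda(G) \ge \Lambda(R')$ and Theorem~\ref{graphs} gives $f_p(G) \ge \delta(\Lambda(R'),p)$. Otherwise $f_p(G) \ge p^m \ge p^{1/(R-R')}$. Both bounds are positive and independent of $G$, as required.
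\end{proof}

This completes the proof of Theorem~\ref{main}. It used the continuity of $\Lambda$ to absorb the term $\tfrac{1}{m}$ in the rate. To prove Theorem~\ref{technical} without knowing that $\lambda_*$ is continuous, we absorb this term by gluing copies of the graph around a circuit.

\begin{proof}[Proof of Theorem~\ref{technical}]
Let $\mu = \tfrac{2}{1-R}$ and $\tau(\lambda_*(\mu)) < p < \half$. Choose $\lambda_0 \in (1,\lambda_*(\mu))$ with $\tau(\lambda_0) < p$, and let $\delta = \delta(\lambda_0,p)$ be given by Theorem~\ref{graphs}. Choose $k \ge 3$ so large that
\begin{itemize}
\item every reduced graph $H$ with at least $k$ vertices and average degree at least $\mu$ has $\lambda(H) \ge \lambda_0$, and
\item the circuit $C_k$ of length $k$ has $f_p(C_k) \le \tfrac{\delta}{2}$.
\end{itemize}
This is possible by the definition of $\lambda_*$ and the law of large numbers.

Let $G$ be a reduced graph of rate at least $R$, with $n$ vertices and $m$ edges. For each edge $e$ of $C_k$, take a copy $G_e$ of $G$ and identify one of its edges with $e$. The resulting graph $H$ is reduced, with $k(n-1)$ vertices and $km$ edges. Its average degree is $\tfrac{2m}{n-1} \ge \mu$, so $f_p(H) \ge \delta$.

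Let $X$ be a $p$-random subset of $E(H)$. Call $G_e$ \emph{bad} if it has a circuit of nonpositive weight with respect to $X \cup \{e\}$. The set $X \cup \{e\}$ is distributed as $X$ conditioned on $e \in X$, so $G_e$ is bad with probability at most $f_p(G)/p$. If $G_e$ is not bad, then its circuits all have positive weight with respect to $X$, and every path $P$ of $G_e - e$ between the ends of $e$ has $\sigma_X(P) > 1 \ge \sigma_X(\{e\})$.

A circuit of $H$ either lies in one copy, or consists of a path in each $G_e$ between the ends of $e$. So if no copy is bad and $\sigma_X(C_k) > 0$, then every circuit of $H$ has positive weight. Therefore
\[\delta \le f_p(H) \le \tfrac{k}{p}f_p(G) + \tfrac{\delta}{2}.\]
This gives $f_p(G) \ge \tfrac{p\delta}{2k}$, a positive bound that is independent of $G$.
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

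\item\label{ab}
N. Alon and E. Bachmat,
Regular graphs whose subgraphs tend to be acyclic,
Random Structures Algorithms 29 (2006), 324--337.

\item\label{ahl}
N. Alon, S. Hoory and N. Linial,
The Moore bound for irregular graphs,
Graphs Combin. 18 (2002), 53--57.

\item\label{cmw}
M. Christoph, P. Morawski and Y. Wigderson,
The critical probability for percolation on finite graphs,
arXiv:2608.19145 (2026).

\item\label{dz}
L. Decreusefond and G. Z\'emor,
On the error-correcting capabilities of cycle codes of graphs,
Combin. Probab. Comput. 6 (1997), 27--38.

\item\label{hhk}
S.C. Harris, M. Hesse and A.E. Kyprianou,
Branching Brownian motion in a strip: survival near criticality,
Ann. Probab. 44 (2016), 235--275.

\item\label{hj}
R.A. Horn and C.R. Johnson,
Matrix Analysis (2nd edition),
Cambridge University Press, 2013.

\item\label{kesten}
H. Kesten,
Branching Brownian motion with absorption,
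Stochastic Process. Appl. 7 (1978), 9--47.

\item\label{lu}
W. Liu and R. Urbanke,
The stability of low-density parity-check codes and some of its consequences,
arXiv:2009.08640 (2020).

\item\label{nelson}
P. Nelson,
On the probability that a random subgraph contains a circuit,
arXiv:1502.05009 (2015).

\item\label{nvz}
P. Nelson and S.H.M. van Zwam,
The maximum-likelihood decoding threshold for cycle codes of graphs,
arXiv:1504.05225 (2015).

\item\label{tz}
J.-P. Tillich and G. Z\'emor,
Optimal cycle codes constructed from Ramanujan graphs,
SIAM J. Discrete Math. 10 (1997), 447--459.

\end{list}

\end{document}
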